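\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\baselinestretch}{1.2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\la}{\lambda}
\newcommand{\qed}{\mbox{ $\square$}}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf A short proof of Schur-Weyl duality for compact automorphism groups of vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let a compact group $G$ act faithfully and continuously on a simple vertex operator algebra $V$. We give a short proof of the theorem of Dong, Li and Mason that every irreducible $G$-module occurs in $V$, and that the multiplicity spaces are inequivalent irreducible $V^G$-modules. The whole theorem is read off from one identity, which expresses a linear map on a finite-dimensional subspace of $V$ by modes of vertex operators. Equivariant maps give irreducibility and inequivalence, as in earlier proofs. The new point is that maps of rank one show that every irreducible $G$-module occurs.
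\end{abstract}

\section{Introduction}

This paper concerns a simple vertex operator algebra $V$ together with a faithful, continuous action of a compact group $G$ by automorphisms. Write $W_\la$, $\la\in I$, for the irreducible $G$-modules and $V^G$ for the subalgebra of invariants. The actions of $G$ and $V^G$ commute, so that
$$V=\bigoplus_{\la\in I}W_\la\otimes V_\la \eqno(*)$$
for certain $V^G$-modules $V_\la$. Dong, Li and Mason proved, for compact Lie groups, that the $V_\la$ are {\em non-zero}, {\em irreducible} and {\em pairwise inequivalent} (Theorem 2.4 of [DLM]). Finite solvable groups had been treated in [DM1]. Our purpose is to give a simpler proof of the full result, which is Theorem \ref{t1} below. We will not need $G$ to be a Lie group.

The existing proofs have two halves. Irreducibility and inequivalence come from a density statement followed by projection onto the invariants. This idea is due to Howe [H]. It is used in [DLM] and, for associative algebras, by Kac and Radul [KR]. Its cleanest form for vertex algebras is that of Dong, Ren and Yang [DRY], who treat finite groups. We follow these authors in this half.

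The longer half is the non-vanishing of $V_\la$. In [DLM] it takes four steps.
\begin{enumerate}
\item[(a)] A descending chain of closed Lie subgroups produces a finite-dimensional faithful submodule of $V$.
\item[(b)] The class of $G$-modules occurring in $V$ is closed under taking constituents of tensor products. This depends on the injectivity of $u\otimes v\mapsto Y(u,z)v$ (Lemma 3.1 of [DM1]), which is proved there from rationality and commutativity, a density argument, and a result of Dong and Lepowsky.
\item[(c)] A separate argument shows that this class is closed under duals.
\item[(d)] Every irreducible module lies in a tensor product of copies of a faithful module and its dual.
\end{enumerate}
For finite groups (a) is easy and (c) is unnecessary, but the proof in [DRY] still goes through the injectivity theorem of (b) (loc.\ cit., Lemmas 3.4 and 5.1).

Our observation is that the density statement from the first half already does this work. It says that, for a finite-dimensional $G$-submodule $F$ of $V$, the $G$-map
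$$V\otimes\C[t,t^{-1}]\longrightarrow\Hom_\C(F,V)=F^*\otimes V,\qquad u\otimes t^n\mapsto u_n|_F$$
is onto. The earlier proofs apply this to the invariants. But the left side is a direct sum of copies of $V$, so {\em every} constituent of $F^*\otimes V$ occurs in $V$. This gives duals and tensor products at once. The matrix coefficients of $V$ therefore span an algebra closed under complex conjugation, and the Stone-Weierstrass theorem finishes the proof. (That use of Stone-Weierstrass is the standard proof of (d), cf.\ [BD], and it also appears in [DM2].) Thus the arguments for (a), (b) and (c), including the injectivity theorem, are all removed, and no new lemma takes their place. We have not found this observation in the literature.

We prove the density statement in full, by a short induction from the Jacobi identity. No result about vertex operator algebras is assumed beyond the axioms.

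Section 2 contains the proof of the main theorem. In Section 3 we deduce the Galois correspondence considered in [DLM].

\section{The main theorem}

Let $V=\bigoplus_{n\in\Z}V_n$ be a vertex operator algebra over $\C$ (cf.\ [FLM]), with vacuum ${\bf 1}$ and vertex operators $Y(u,z)=\sum_n u_nz^{-n-1}$. We call the $u_n$ {\em modes}. Written in modes, the Jacobi identity is
\begin{equation}\label{jac}
\sum_{i\ge0}(-1)^i\binom li\bigl(a_{l+m-i}b_{n+i}-(-1)^lb_{l+n-i}a_{m+i}\bigr)
=\sum_{i\ge0}\binom mi(a_{l+i}b)_{m+n-i}
\end{equation}
for $a,b\in V$ and $l,m,n\in\Z$. We assume that $V$ is simple. That is, $V$ is an irreducible module for the algebra $R\subset\End V$ generated by all modes.

Let $G$ be a compact Hausdorff group acting faithfully on $V$ by automorphisms. So each $g\in G$ fixes ${\bf 1}$ and the conformal vector, and $gu_ng^{-1}=(gu)_n$. We assume that the action on each of the finite-dimensional spaces $V_n$ is continuous. Let $W_\la$, $\la\in I$, represent the isomorphism classes of finite-dimensional, continuous, irreducible $G$-modules, and let $V^\la$ be the $W_\la$-isotypic component of $V$. The space $V_\la=\Hom_G(W_\la,V)$ is a $V^G$-module, with modes acting by composition. Evaluation identifies $W_\la\otimes V_\la$ with $V^\la$, which gives $(*)$. (In [DLM], $V_\la$ is embedded in $V$ by evaluating at a fixed non-zero vector of $W_\la$.)

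We use three textbook facts.
\begin{itemize}
\item {\em Jacobson density} ([L], XVII, Theorem 3.2). If $N$ is an irreducible module for a $\C$-algebra $R$ and $\End_RN=\C$, then any linear map from a finite-dimensional subspace of $N$ into $N$ is the restriction of an element of $R$.
\item {\em Schur orthogonality} (cf.\ [F], Chapter 5). Finite-dimensional continuous $G$-modules carry invariant inner products. Matrix coefficients of inequivalent irreducible ones are orthogonal with respect to the Haar probability measure $dg$.
\item {\em Stone-Weierstrass.} Let $C(G)$ be the algebra of continuous complex functions on $G$. A subalgebra which contains $1$, separates points and is closed under complex conjugation is uniformly dense.
\end{itemize}

The following lemma is known in substance. See Proposition 4.1 of [DM1] (also found by Li), Lemma 2.2 of [DLM], and Lemma 2.5 and Corollary 3.2 of [DRY].

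\begin{lem}\label{l1}
Let $F$ be a finite-dimensional $G$-submodule of $V$ and $T:F\to V$ any linear map. There are $u^1,\dots,u^k\in V$ and $n_1,\dots,n_k\in\Z$ such that
\begin{equation}\label{key}
gTg^{-1}x=\sum_{j=1}^k(gu^j)_{n_j}x\qquad\mbox{for all }g\in G,\ x\in F.
\end{equation}
\end{lem}

\pf It is enough to obtain (\ref{key}) for $g=1$, since we may then conjugate by $g$. So we must show that the span $M$ of the restrictions $u_n|_F$ is all of $\Hom_\C(F,V)$.

Given $a,b\in V$, choose $m\ge0$ with $a_iF=b_iF=0$ for all $i\ge m$. Restricted to $F$, the identity (\ref{jac}) with $l=p-m$ says that
$$a_pb_n|_F+\sum_{i\ge1}(-1)^i\binom{p-m}{i}a_{p-i}b_{n+i}|_F\ \in M,$$
where the sum is finite. By downward induction on $n$, starting from the trivial case $n\ge m$, we get $a_pb_n|_F\in M$ for all $p,n\in\Z$. Hence $RM\subset M$. As $M$ contains the inclusion ${\bf 1}_{-1}|_F$, it contains $r|_F$ for every $r\in R$.

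An element of $\End_RV$ commutes with the mode $L(0)$, so it has an eigenvector in the non-zero finite-dimensional space $V_0$. By simplicity it is a scalar. Jacobson density now gives $M=\Hom_\C(F,V)$. \qed

\begin{thm}\label{t1}
For all $\la,\mu\in I$ the following hold.

(1) The $V^G$-module $V_\la$ is irreducible.

(2) $V^\la\ne0$.

(3) If $\la\ne\mu$, then the $V^G$-modules $V_\la$ and $V_\mu$ are not isomorphic.
\end{thm}

\pf Suppose that the map $T$ in Lemma \ref{l1} commutes with $G$. The orbit of each $u^j$ lies in a finite-dimensional $G$-module, so we may integrate (\ref{key}) over $G$. We find that $T$ is the restriction to $F$ of
\begin{equation}\label{av}
S=\sum_{j=1}^k v^j_{n_j},\qquad\mbox{where }v^j=\int_Ggu^j\,dg\in V^G.
\end{equation}

For (1), let $x,y\in V_\la$ with $x\ne0$. Then $x:W_\la\to V$ is injective. Take $F=x(W_\la)$ and $T=y\circ x^{-1}$. The operator (\ref{av}) satisfies $Sx=y$, so every non-zero vector generates $V_\la$. That $V_\la\ne0$ is part (2).

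For (2), let $A\subset C(G)$ be the span of the matrix coefficients $g\mapsto\phi(gv)$, where $v\in V$ and $\phi$ is any linear functional on $V$. It contains $1$ because $G$ fixes ${\bf 1}$, and it separates points because the action is faithful.

Consider two matrix coefficients $f(g)=\psi(gw)$ and $h(g)=\phi(gv)$. Choose a finite-dimensional $G$-submodule $F$ containing $w$, with an invariant inner product $(\cdot,\cdot)$ linear in the first variable, and write $\psi|_F=(\cdot,w')$ with $w'\in F$. Then $\overline{f(g)}=(w',gw)=(g^{-1}w',w)$. Apply Lemma \ref{l1} to the map $Tx=(x,w)v$. Putting $x=w'$ in (\ref{key}) and applying $\phi$, we get
$$\overline{f(g)}\,h(g)=\phi(gTg^{-1}w')=\sum_{j=1}^k\phi\bigl((gu^j)_{n_j}w'\bigr).$$
The $j$th term is the matrix coefficient of the vector $u^j$ and the functional $u\mapsto\phi(u_{n_j}w')$. Therefore $\bar fh\in A$ for all $f,h\in A$. Taking $h=1$ shows that $A$ is closed under conjugation, and then replacing $f$ by $\bar f$ shows that it is closed under multiplication. By Stone-Weierstrass, $A$ is dense in $C(G)$. If $V^\la$ were zero, the character of $W_\la$ would be orthogonal to $A$, hence to itself, which is absurd.

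For (3), let $\theta:V_\la\to V_\mu$ be a $V^G$-homomorphism with $\la\ne\mu$. Let $x\in V_\la$ and $y=\theta(x)$. Take $F=x(W_\la)\oplus y(W_\mu)$, and let $T$ be the projection onto the second summand. The operator (\ref{av}) satisfies $Sx=0$ and $Sy=y$, so $y=S\theta(x)=\theta(Sx)=0$. Thus $\theta=0$, and by (2) it is not an isomorphism. \qed

\medskip
Taking $W_\la$ to be trivial, we obtain

\begin{cor}\label{c1}
The vertex operator algebra $V^G$ is simple.
\end{cor}

\begin{rem}
{\rm The grading was used only to see that $\End_RV=\C$ and that $V$ is a sum of finite-dimensional continuous $G$-modules. The same proof therefore applies to any vertex algebra which is irreducible as a module for itself and has these two properties.}
\end{rem}

\section{Galois correspondence}

For abelian $G$, the next result is Theorem 3.1 of [DLM], with the hypothesis of simplicity which was supplied in [DM2]. For compact Lie groups it follows from [DM2] (see Section 4 there). We include it because it can be obtained by applying Theorem \ref{t1} to the subalgebra itself, so it too is independent of steps (a)--(c).

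\begin{thm}\label{t2}
Let $V$ and $G$ be as in Section 2. Then $H\mapsto V^H$ is a bijection from the closed normal subgroups of $G$ to the simple, $G$-stable vertex operator subalgebras of $V$ containing $V^G$. If $G$ is abelian, every subalgebra containing $V^G$ is $G$-stable.
\end{thm}

\pf For a closed normal subgroup $H$, let $I_H$ be the set of $\la\in I$ such that $H$ acts trivially on $W_\la$. Then $V^H=\bigoplus_{\la\in I_H}V^\la$. This subalgebra is $G$-stable, and it is simple by Corollary \ref{c1} applied to $H$. Each $V^\la$ is non-zero, and the irreducible representations of $G/H$ separate its points (the Peter-Weyl theorem). So $H$ is the kernel of the action of $G$ on $V^H$, and the map is injective.

Now let $U\supset V^G$ be a simple, $G$-stable subalgebra, and let $H$ be the kernel of the action of $G$ on $U$. Then $U\subset V^H$. Theorem \ref{t1}(2), applied to $U$ and $G/H$, shows that $\Hom_G(W_\la,U)\ne0$ for each $\la\in I_H$. This space is a $V^G$-submodule of $V_\la$, so it equals $V_\la$ by Theorem \ref{t1}(1). Hence $V^\la\subset U$ for all $\la\in I_H$, and $U=V^H$.

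Finally, if $G$ is abelian then the $V^\la\simeq V_\la$ are themselves inequivalent irreducible $V^G$-modules. Any $V^G$-submodule of $V$ is then a sum of some of them, and so is $G$-stable. \qed

\end{document}
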